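\documentclass{ws}

\def\etal{{\it et al.}}
\def\lvgap{Ref.\ \refcite{lvgap}}
\def\mn{{\mu\nu}}
\def\half{{\textstyle{1\over 2}}}
\def\quar{{\textstyle{1\over 4}}}
\def\ab{\overline{a}{}}
\def\sb{\overline{s}{}}
\def\GeV{{\rm GeV}}
\def\vA{{\bf A}}
\def\vb{{\bf b}}
\def\vq{{\bf q}}
\def\vy{{\bf y}}
\def\vz{{\bf z}}
\def\vQ{{\bf Q}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\rf}[1]{(\ref{#1})}

\begin{document}

\title{A SUM RULE FOR LORENTZ VIOLATION\\ IN MATTER-GRAVITY COUPLINGS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When vector fields break Lorentz symmetry spontaneously,
the countershaded coefficients $\ab_\mu$ obey a sum rule
involving a static fifth force and the speed of gravity.
Published data then limit each component $\alpha\ab_J$,
taken one at a time, to $10^{-13}$ GeV
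for a gravitational coupling $|\alpha|\le 1$,
four orders of magnitude below the best direct limits.
\end{abstract}

\bodymatter

\section{Introduction}

Many coefficients for Lorentz violation
in the fermion sector of the Standard-Model Extension (SME)\cite{ck,akgrav}
are known to great precision,\cite{tables}
but the spatial components $\ab_J$
for electrons, protons, and neutrons are not among them.
These coefficients are countershaded:
they appear only in gravitational tests,
multiplied by a model-dependent constant $\alpha$.\cite{akjt}
The perihelion analysis of \lvgap,
reviewed in Ref.\ \refcite{proc},
reached $10^{-6}$ GeV on combinations of $\alpha\ab_J$.
Later work with planetary ephemerides,\cite{hees}
lunar laser ranging,\cite{llr}
binary pulsars,\cite{shao}
and MICROSCOPE\cite{pihan}
has reached about $10^{-9}$ GeV.
In all these tests the signal is suppressed by a velocity,
which is about $10^{-4}$ in the solar system.

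The present work avoids that suppression.
For a general class of vector theories,
the interaction found in \lvgap\ is shown to be
the off-diagonal entry of a positive semidefinite matrix
whose diagonal entries can be measured with no velocity factor.
For $|\alpha|\le 1$,
this yields limits of $(3\mbox{--}10)\times 10^{-14}$ GeV
on individual components $\alpha\ab_J$.
It also yields a simultaneous limit of $2.1\times 10^{-10}$ GeV
on all eight components accessible with neutral matter.
Unlike the direct limits,
these results use the dynamics of the coefficient fields,
under assumptions stated below.

Several ingredients are known.
A bumblebee model with a curvature coupling
has photon-like Nambu-Goldstone (NG) modes,\cite{bluhm}
and it generates the gravity-sector coefficient $\sb_\mn$,\cite{pureg}
which GW170817 constrains.\cite{gw,liang}
The closest earlier work is Ref.\ \refcite{akjt},
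which obtains $\alpha$ and $\ab_\mu$ in this model
and notes that fifth-force searches limit its matter coupling
but leave $\ab_\mu$ free.
The idea of testing Lorentz violation through the accompanying NG force
was developed for spin couplings in Ref.\ \refcite{aclt}.
The new elements here are the proof that the bumblebee structure
is forced by the interaction of \lvgap,
the resulting sum rule, and the limits.

Section \ref{theory} derives the sum rule,
and Sec.\ \ref{expt} applies it to published measurements.

\section{Theory}
\label{theory}

The conventions are $\hbar=c=1$ and signature $(-,+,+,+)$.
Coordinates are chosen so that the photon sector is conventional,
and $a^w_\mu\equiv(a^w_{\rm eff})_\mu$
is taken as the only coefficient field for the species $w=e,p,n$.
A particle then has action $-\int(m\,d\tau+a^w_\mu dx^\mu)$.
As in \lvgap, the analysis is linearized
about Minkowski spacetime and constant vacuum values.

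Let $\gamma_\mn=h_\mn-\half\eta_\mn h^\lambda{}_\lambda$
be the trace-reversed metric fluctuation.
In harmonic coordinates $\partial^\mu\gamma_\mn=0$,
and the Einstein tensor is $G_\mn=-\half\partial^2\gamma_\mn$.
The direct limits all rest on the following response
of the coefficient field to gravity,\cite{akjt,lvgap}
\beq
a^w_\mu=\ab^w_\mu+\half\alpha\gamma_\mn\ab^{w\nu}+\partial_\mu\Psi^w ,
\label{resp}
\eeq
which defines $\alpha$.
The gradient has no effect on matter.
There is no signal for $\alpha=0$,
so $\alpha\neq0$ from here on.

The theories considered contain $N$ vector fields $B^i_\mu$ of fixed norm.
Their vacuum values $b^i_\mu$ are non-null and pairwise nonparallel.
The coefficient fields are $a^w_\mu=q_{wi}B^i_\mu$,
where $q$ has rank $N$,
so Eq.\ \rf{resp} applies to each $B^i_\mu$ as well.
With $F^i_\mn=\partial_\mu B^i_\nu-\partial_\nu B^i_\mu$,
$\theta^i=\nabla^\mu B^i_\mu$,
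and ${\cal E}^i_\nu=B^{i\mu}F^i_\mn$ (no sum),
the lagrangian is
\bea
{\cal L}&=&{R\over16\pi G}-\quar K_{ij}F^i_\mn F^{j\mn}
+\half\xi_{ij}G^\mn B^i_\mu B^j_\nu+\half\chi_{ij}R\,B^i\cdot B^j
\nonumber\\
&&+\half C_{ij}\theta^i\theta^j
+\half\sum_i\left[E_i\,{\cal E}^i\cdot{\cal E}^i
+\lambda_i(B^i\cdot B^i-b^i\cdot b^i)\right].
\label{lag}
\eea
Here the $\lambda_i$ are Lagrange multipliers.
The constants $E_i$ and the symmetric matrices $K,\xi,\chi,C$ are arbitrary,
except that $K$ is positive definite,
so that no kinetic term has the wrong sign.
For $N=1$, this is the most general covariant two-derivative lagrangian
up to total derivatives.\cite{jm}
It is therefore the low-energy limit of any covariant theory
in which one vector breaks Lorentz symmetry
and the only new light fields are its NG modes.
For $N>1$, it contains every two-derivative term bilinear in the vectors.

The first step is to determine which of these theories produce
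Eq.\ \rf{resp}.
The requirement is that Eq.\ \rf{resp} solve the linearized vector equations
for every metric fluctuation when the direct matter source is omitted.
It will be shown that this forces
\beq
\xi_{ij}b^j_\mu=\alpha K_{ij}b^j_\mu,\qquad
E_i=0,\qquad C_{ij}=0,\qquad \chi_{ij}b^j_\mu=0,
\label{rigid}
\eeq
where the last equality holds after a redefinition of $\lambda_i$ and $G$.

To see this, write $B^i_\mu=b^i_\mu+A^i_\mu$.
The linearized equations, with no sum on $i$, are
\bea
&&K_{ij}\partial_\mu F^{j\mn}+\xi_{ij}G^\mn b^j_\mu+\chi_{ij}R\,b^{j\nu}
-C_{ij}\partial^\nu\theta^j
\nonumber\\
&&\qquad-E_i\left(b^i\cdot\partial\,{\cal E}^{i\nu}
-b^{i\nu}\partial\cdot{\cal E}^i\right)+\lambda_ib^{i\nu}=0.
\label{eom}
\eea
Take a Fourier mode with generic timelike wave vector $k$.
Then $\gamma_\mn$ is an arbitrary symmetric tensor
on the three-space orthogonal to $k$,
with $G_\mn=\half k^2\gamma_\mn$ and $R=-\half k^2\gamma^\mu{}_\mu$.
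Equation \rf{resp} reads
$A^i_\mu=\half\alpha\gamma_\mn b^{i\nu}+k_\mu\psi^i$
for some amplitudes $\psi^i$.
Contracting Eq.\ \rf{eom}
with any nonzero vector $n$ orthogonal to $k$ and $b^i$ gives
\bea
\gamma_\mn n^\mu v_i^\nu&=&k^2\gamma^\mu{}_\mu\,\chi_{ij}\,n\cdot b^j,
\nonumber\\
v_i&\equiv&k^2(\xi-\alpha K)_{ij}b^j+\alpha E_i(k\cdot b^i)^2b^i.
\label{contr}
\eea

Choose first $\gamma_\mn=e_\mu e_\nu$ with $e$ orthogonal to $k$ and $n$.
The left side vanishes while the trace does not,
so $\chi_{ij}b^j$ lies in the plane of $k$ and $b^i$.
This holds for an open set of $k$,
and hence $\chi_{ij}b^j=x_ib^i$ for constants $x_i$.
The terms $\half x_iR\,B^i\cdot B^i$ can be absorbed
by shifting $\lambda_i$ and rescaling $G$,
which leaves $\chi_{ij}b^j=0$.

The left side of Eq.\ \rf{contr} must now vanish for all $\gamma_\mn$,
so $v_i$ is parallel to $k$.
Since $v_i$ lies in a fixed plane, it is zero for generic $k$.
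The ratio $(k\cdot b^i)^2/k^2$ is not constant,
so the two terms of $v_i$ vanish separately.
This establishes the first two conditions in Eq.\ \rf{rigid}.

What remains of Eq.\ \rf{eom} is
$k^\nu k^2C_{ij}\psi^j+\lambda_ib^{i\nu}=0$,
which implies $C_{ij}\psi^j=0$.
The norm constraints fix each $\psi^j$ through
\beq
2(k\cdot b^j)\psi^j=(1-\alpha)\gamma_\mn b^{j\mu}b^{j\nu}
-\half(b^j\cdot b^j)\gamma^\mu{}_\mu .
\label{norm}
\eeq
For a given label $l$, take $\gamma_\mn=e_\mu e_\nu$
with $e^\mu=\epsilon^{\mu\nu\rho\sigma}k_\nu b^l_\rho t_\sigma$,
where $t$ is a fixed non-null vector orthogonal to $b^l$.
Each $\psi^j$ is then a rational function of $k$,
singular at most on the hyperplane $k\cdot b^j=0$.
In particular, $\psi^l=-(b^l\cdot b^l)e^2/(4k\cdot b^l)$ does have a pole,
because $e^2\propto k^2t^2-(k\cdot t)^2$ on its hyperplane.
The hyperplanes are distinct,
so the rational identity $C_{ij}\psi^j=0$ requires $C_{il}=0$.
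This completes the derivation of Eq.\ \rf{rigid}.

Equation \rf{norm} also shows why the inner products
of different vectors were left free.
If $B^1\cdot B^2$ were fixed too,
Eq.\ \rf{norm} would hold for every linear combination of $B^1$ and $B^2$.
One combination has a vacuum value $b$ orthogonal to $k$ and hence spacelike.
For it, the equation fails when $\gamma_\mn=e_\mu e_\nu$
with $e$ orthogonal to $k$ and $b$.
Thus $N=1$ is forced if the only light modes of the vectors are NG modes.

The second step is to find the interactions implied by Eq.\ \rf{rigid}.
Let $T^\mn$ be the matter energy-momentum tensor
and $j_w^\mu$ the conserved number currents.
The divergence of the sourced vector equation gives
$b^i\cdot\partial\lambda_i=0$.
Matter therefore does not excite $\lambda_i$,
which is set to zero by the usual boundary conditions.
The rest of the quadratic action is invariant
under $A^i_\mu\to A^i_\mu+\partial_\mu\Psi^i$,
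and the constraints only select an axial gauge.\cite{bluhm}
A change of basis now sets $K_{ij}=\delta_{ij}$.
Boldface denotes vectors in the resulting $N$-dimensional euclidean space,
so that $\ab^w_\mu=\vq_w\cdot\vb_\mu$.

To quadratic order, the curvature coupling consists of
a mixing term $\alpha G^\mn\vb_\mu\cdot\vA_\nu$
and a term $G^\mn\sigma_\mn/16\pi G$, where
\beq
\sigma_\mn=8\pi G\alpha\,\vb_\mu\cdot\vb_\nu .
\label{sigma}
\eeq
The latter is the first-order change of the Einstein-Hilbert action
under $g_\mn\to g_\mn-\sigma_\mn$.
Gravity thus propagates in the background $\eta_\mn-\sigma_\mn$,
and the traceless part of $\sigma_\mn$ is the coefficient $\sb_\mn$.
The mixing term is removed by writing
\beq
h_\mn=\hat h_\mn
+8\pi G\alpha(\vb_\mu\cdot\vA_\nu+\vb_\nu\cdot\vA_\mu).
\label{shift}
\eeq
Up to relative corrections of order $\sigma$ and $\alpha\sigma$,
the field $\hat h_\mn$ then obeys linearized gravity in that background.
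A gravitational wave traveling along the unit vector $\hat p$ has speed
\beq
v_g=1+\half\sigma_\mn\ell^\mu\ell^\nu,\qquad \ell^\mu=(1,\hat p).
\label{speed}
\eeq
Inserting Eq.\ \rf{shift} in the matter coupling $\half h_\mn T^\mn$
leaves the vectors with the lagrangian
\beq
{\cal L}_A=-\quar{\bf F}_\mn\cdot{\bf F}^\mn
-\vA_\nu\cdot\Big(\sum_w\vq_wj_w^\nu-8\pi G\alpha\,\vb_\mu T^\mn\Big).
\label{maxwell}
\eeq

These are $N$ Maxwell fields with conserved sources.
In terms of the atomic mass unit $m_u$, define
\beq
\vy_w={\vq_w\over m_u\sqrt{4\pi G}},\qquad
\vz_\mu=-2\alpha\sqrt{4\pi G}\,\vb_\mu .
\eeq
Consider slowly moving bodies with mass $m$,
velocity $u^\mu=(1,\vec v\,)$,
and $\nu_w$ particles of species $w$ per atomic mass unit.
Their Coulomb interaction is
\beq
L_{12}=-{Gm_1m_2\over r}\,\vQ_1\cdot\vQ_2,\qquad
\vQ=\sum_w\nu_w\vy_w+\vz_\mu u^\mu .
\label{coul}
\eeq
The products $\vy_w\cdot\vy_{w'}$ describe a static fifth force.
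The other products are
\beq
\vy_w\cdot\vz_\mu=-2\alpha\ab^w_\mu/m_u,\qquad
\vz_\mu\cdot\vz_\nu=2\alpha\sigma_\mn .
\label{gram}
\eeq
As a check, the cross term in Eq.\ \rf{coul}
is $2G\alpha(m_2\,\ab_1\cdot u_2+m_1\,\ab_2\cdot u_1)/r$,
where $\ab_1$ and $\ab_2$ are the total coefficients of the two bodies.
This reproduces the force in Eq.\ (3) of Ref.\ \refcite{akjt}.

The main theoretical result now follows.
For $N=1$, Eq.\ \rf{gram} gives the sum rule
\beq
\alpha\,\ab^w_\mu\ab^{w'}_\nu=\half m_u^2\,y_wy_{w'}\,\sigma_\mn .
\label{sum}
\eeq
For any $N$ and any four-vector $p^\mu$,
the Cauchy-Schwarz inequality gives
\beq
|\alpha\ab^w_\mu p^\mu|\le\half m_u|\vy_w|\,|\vz_\mu p^\mu|,\qquad
|\vz_\mu p^\mu|^2=2\alpha\sigma_\mn p^\mu p^\nu .
\label{cs}
\eeq
A signal from $\alpha\ab_\mu$ therefore requires
both a fifth force and a shifted gravitational light cone.
Since $\alpha\sigma_\mn$ is positive semidefinite,
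the shifts due to different vectors cannot cancel.

The term in Eq.\ \rf{coul} quadratic in $\vz_\mu$
has a further consequence, needed below only for $N=1$.
Take a spherical star of radius $R_*$ and moment of inertia $I$,
rotating rigidly with angular velocity $\vec\Omega$.
When Eq.\ \rf{coul} is summed over pairs of mass elements,
the terms linear in velocity vanish by symmetry.
The quadratic terms give
\beq
\delta L=-{G\Lambda\over6}\,|\vec z\times\vec\Omega|^2,\qquad
\Lambda=\int\!\!\int dm\,dm'\,
{\vec x\cdot\vec x\,'\over|\vec x-\vec x\,'|}.
\eeq
The angular average of the integrand is
$r_<^2/3r_>\ge r^2r'^2/3R_*^3$,
so $\Lambda\ge3I^2/4R_*^3$.
With $\delta H=-\delta L$, the spin $\vec S=I\vec\Omega$ precesses
at angular velocity
$-(G\Lambda/3I)(\vec z\cdot\vec\Omega)\,\vec z$.
The known precession due to $\sb_{JK}$
is $\half\sb_{JK}\Omega^K$.\cite{nord,pureg}
The new term thus acts, up to sign, like
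\beq
\sb^{\,\rm eff}_{JK}=\kappa\,z_Jz_K,\qquad
\kappa={2G\Lambda\over3I}\ge{GI\over2R_*^3}.
\label{prec}
\eeq

\section{Experiments}
\label{expt}

Two classes of measurements bound the right side of Eq.\ \rf{cs}.
Components refer to the Sun-centered frame.
Each measurement quoted with an uncertainty
is replaced by the magnitude of its central value
plus two standard deviations.
The limits below follow from these inputs by inequalities,
and no joint confidence level is assigned to them.

The first class consists of Weak Equivalence Principle (WEP) tests.
By Eq.\ \rf{coul}, two test bodies falling toward a source S
have E\"otv\"os parameter
\beq
\eta_{\rm S}=-\sum_w\Delta\nu_w\,\vy_w\cdot\vQ_{\rm S}.
\label{eta}
\eeq
Neutral matter involves only $\vy_n$ and $\vy_{e+p}=\vy_e+\vy_p$.
Equivalently, $\sum_w\nu_w\vy_w=\nu_B\vy_B+\nu_L\vy_L$,
where $\nu_B$ and $\nu_L$ count baryons and electrons,
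$\vy_B=\vy_n$, and $\vy_L=\vy_{e+p}-\vy_n$.
Table \ref{wep} lists the final MICROSCOPE result\cite{micro}
and the E\"ot-Wash results.\cite{wagner}
For the Earth, $(\nu_B,\nu_L)=(1.001,0.487)$.
For the Sun, modeled as two thirds hydrogen and one third helium by mass,
$(\nu_B,\nu_L)=(0.995,0.83)$.

\begin{table}
\tbl{WEP inputs. Compositions follow Refs.\ \protect\refcite{wagner}
and \protect\refcite{fayet}.}
{\begin{tabular}{llrrrr}
\hline
Pair & Source & $\Delta\nu_B$ & $\Delta\nu_L$ & $10^{13}\eta$
& Limit on $10^{13}|\eta|$\\
\hline
Ti--Pt & Earth & $0.0008$ & $0.0570$ & $-0.015\pm0.027$ & $0.070$\\
Be--Ti & Earth & $-0.00242$ & $-0.01577$ & $0.3\pm1.8$ & $3.9$\\
Be--Ti & Sun & $-0.00242$ & $-0.01577$ & $-3.1\pm4.7$ & $12.5$\\
Be--Al & Sun & $-0.00203$ & $-0.03797$ & $-5.2\pm4.0$ & $13.2$\\
\hline
\end{tabular}}
\label{wep}
\end{table}

The source charge in Eq.\ \rf{eta} includes $\vz_\mu u^\mu$,
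so the fifth force could partly cancel against the Lorentz-violating force.
This possibility is accounted for by the implication
\beq
|{\bf x}\cdot({\bf x}+{\bf c})|\le\delta
\quad\Longrightarrow\quad
|{\bf x}|\le|{\bf c}|+\sqrt\delta ,
\label{quad}
\eeq
which holds because $|{\bf x}|(|{\bf x}|-|{\bf c}|)\le\delta$.

The second class measures $\sigma_\mn$.
The observation of GW170817 and its gamma-ray burst gives
$-3\times10^{-15}\le v_g-1\le7\times10^{-16}$.\cite{gw}
The source lies at right ascension $197.45^\circ$
and declination $-23.38^\circ$.
For either sign of $\alpha$,
Eqs.\ \rf{speed} and \rf{gram} then imply
\beq
|\vz_\mu\ell^\mu|\le1.1\times10^{-7}\sqrt{|\alpha|},\qquad
\ell^\mu=(1,\,0.876,\,0.275,\,0.397).
\label{zgw}
\eeq

Consider first the customary case
in which only one component $\ab^w_\mu$ is nonzero,
so that $N=1$.
The product $|\Delta\nu_w|\nu_w^\oplus$ for MICROSCOPE
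is $0.0570\times0.487$ for $w=e,p$
and $0.0562\times0.514$ for $w=n$.
Applying Eq.\ \rf{quad} to Eq.\ \rf{eta} with $x=\nu_w^\oplus y_w$ gives
\beq
|y_w|\le5.1\times10^{-7}+|z_\mu u_\oplus^\mu|/0.487 .
\label{ylim}
\eeq
The speed of the Earth, including its rotation,
is below $1.1\times10^{-4}$.
For a spatial component, the second term therefore multiplies the limit
by at most $1+2\times10^{-4}\sqrt{|\alpha|}$.
For the time component with $|\alpha|\le1$,
it raises the limit to $7.4\times10^{-7}$.
Inserting Eqs.\ \rf{zgw} and \rf{ylim} in Eq.\ \rf{cs}
with $m_u=0.9315$ GeV yields Table \ref{limits}.

\begin{table}
\tbl{Limits in GeV on one coefficient at a time,
for $w=e,p,n$ and $|\alpha|\le1$.}
{\begin{tabular}{lcc}
\hline
Coefficient & Direct sensitivity, Ref.\ \protect\refcite{pihan} & This work\\
\hline
$|\alpha\ab^w_T|$ & $10^{-13}$ & $3.8\times10^{-14}\sqrt{|\alpha|}$\\
$|\alpha\ab^w_X|$ & $10^{-8}$ & $3.0\times10^{-14}\sqrt{|\alpha|}$\\
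$|\alpha\ab^w_Y|$ & $10^{-9}$ & $9.5\times10^{-14}\sqrt{|\alpha|}$\\
$|\alpha\ab^w_Z|$ & $10^{-8}$ & $6.6\times10^{-14}\sqrt{|\alpha|}$\\
\hline
\end{tabular}}
\label{limits}
\end{table}

Planetary data reach about $10^{-9}$ GeV
on combinations of all three spatial components.\cite{hees}
Even against that benchmark, the gain is four orders of magnitude.
Little is gained for the time component,
whose direct signal has no velocity suppression.

The restriction on $\alpha$ can be relaxed.
For larger values, the spatial entries of Table \ref{limits}
acquire the factor $1+2\times10^{-4}\sqrt{|\alpha|}$,
and they remain below $10^{-9}$ GeV up to $|\alpha|=10^7$.
For comparison, the fluctuation in Eq.\ \rf{resp}
can exceed the vacuum value in the Sun already at $|\alpha|\sim10^6$.
The same inequality shows that $|\ab^w_J|\ge10^{-13}$ GeV
requires $|\alpha|<1$.
Squaring the entries of Table \ref{limits} then gives
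\beq
|\alpha\ab^w_J|\le{10^{-26}\,\GeV^2\over|\ab^w_J|}
\qquad{\rm whenever}\quad|\ab^w_J|\ge10^{-13}\,\GeV,
\label{large}
\eeq
with no prior assumption on $\alpha$.
A coefficient of 1 MeV, as countershading permits,
can produce a signal of at most $10^{-23}$ GeV.

Consider next the case in which all eight components
of $\ab^{e+p}_\mu=\ab^e_\mu+\ab^p_\mu$ and $\ab^n_\mu$ may be nonzero.
Take $|\alpha|\le1$ and $N\le2$,
which allows an independent field for each of these two vectors.
The vacuum values could now be orthogonal to $\ell^\mu$,
so further information on $\sigma_\mn$ is needed.
Lunar laser ranging gives\cite{llr}
\bea
&&|\sb_{XY}|\le0.77,\qquad|\sb_{XZ}|\le0.81,\qquad
|\sb_{XX}-\sb_{YY}|\le2.4,
\nonumber\\
&&|0.35\,\sb_Q-0.94\,\sb_{YZ}|\le0.92
\eea
in units of $10^{-11}$, where $\sb_Q=\sb_{XX}+\sb_{YY}-2\sb_{ZZ}$.
In the same units, planetary ephemerides give $|\sb_{YZ}|\le1.6$,\cite{hees}
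and hence $|\sb_Q|\le7.0$.
Both analyses fit several coefficients together
and allow for nonzero $\alpha\ab_J$ and $\sb_{TJ}$.
The term in Eq.\ \rf{coul} quadratic in velocity
is smaller than the $\sigma_{JK}$ term by $\alpha v^2$ and can be neglected.

The traceless part of $\sigma_{JK}$ therefore has squared norm
\beq
\half(\sb_{XX}-\sb_{YY})^2+{\textstyle{1\over6}}\sb_Q^2
+2(\sb_{XY}^2+\sb_{XZ}^2+\sb_{YZ}^2)\le1.9\times10^{-21}.
\eeq
Two eigenvalues can differ by at most $\sqrt2$ times this norm.
One eigenvalue of $\sigma_{JK}$ vanishes because $N\le2$,
so none exceeds $6.2\times10^{-11}$ in magnitude.
By Eq.\ \rf{gram},
$|\vz_Je^J|\le1.12\times10^{-5}$ for every unit vector $e^J$.
Equation \rf{zgw} then bounds the time component,
with the result
\beq
|\vz_T|,\ |\vz_J|,\ |\vz_\mu u^\mu_\oplus|\le1.2\times10^{-5}.
\label{zall}
\eeq

Bounding both $\vy_B$ and $\vy_L$
requires two test-body pairs and two sources.\cite{wagner}
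Solving Eq.\ \rf{eta} for each source in Table \ref{wep} gives
\bea
|\vy_B\cdot\vQ_\oplus|\le1.8\times10^{-10},&\quad&
|\vy_L\cdot\vQ_\oplus|\le2.7\times10^{-12},
\nonumber\\
|\vy_B\cdot\vQ_\odot|\le1.2\times10^{-9},&\quad&
|\vy_L\cdot\vQ_\odot|\le1.0\times10^{-10}.
\label{four}
\eea
Define ${\bf W}=1.001\,\vy_B+0.487\,\vy_L$
and ${\bf D}=-0.006\,\vy_B+0.34\,\vy_L$, so that
\beq
\vQ_\oplus={\bf W}+\vz_\mu u_\oplus^\mu,\qquad
\vQ_\odot-\vQ_\oplus={\bf D}-\vz_Jv_\oplus^J .
\eeq
Equation \rf{four} implies
$|{\bf W}\cdot\vQ_\oplus|\le1.9\times10^{-10}$
and $|{\bf D}\cdot(\vQ_\odot-\vQ_\oplus)|\le4.4\times10^{-11}$.
By Eqs.\ \rf{quad} and \rf{zall},
$|{\bf W}|\le2.6\times10^{-5}$ and $|{\bf D}|\le6.7\times10^{-6}$.
Since $\vy_n=0.99\,{\bf W}-1.42\,{\bf D}$
and $\vy_{e+p}=1.01\,{\bf W}+1.50\,{\bf D}$,
neither exceeds $3.7\times10^{-5}$ in magnitude.
Equation \rf{cs} now yields
\beq
|\alpha\ab^{e+p}_\mu|,\ |\alpha\ab^n_\mu|\le2.1\times10^{-10}\ \GeV,
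\qquad\mu=T,X,Y,Z.
\label{all}
\eeq

These eight limits hold together,
for any orientation of the vacuum values and any mixture of species.
The direct separation of the six spatial components
in Ref.\ \refcite{hees}
has uncertainties of roughly $10^{-5}$ to $10^{-3}$ GeV.
The later MICROSCOPE fit of the single combination
$\alpha(\ab^n_\mu-\ab^{e+p}_\mu)$
has spatial uncertainties from $2\times10^{-9}$
to $7\times10^{-7}$ GeV.\cite{pihan}
As in those analyses, the combination proportional to electric charge
cancels in neutral matter and is left unconstrained.

A last test addresses the possibility that fields outside Eq.\ \rf{lag},
coupled to the vectors only through gravity,
are tuned to cancel $\sigma_\mn$.
The vector exchange \rf{coul} and the precession \rf{prec}
would survive such a cancellation.
The stable pulse profiles of solitary millisecond pulsars
limit individual anisotropic components of $\sb_{JK}$
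at the level of $10^{-15}$.\cite{dong}
For $I=10^{38}$ kg\,m$^2$ and $R_*=13$ km,
the lower bound on $\kappa$ is about $0.017$,
so a single component $z_J$ is below about $3\times10^{-7}$.
The first relation in Eq.\ \rf{cs} then gives
$|\alpha\ab^w_J|$ below about $10^{-13}$ GeV once more.
This figure is only an order-of-magnitude estimate,
since it applies a weak-field formula to a neutron star
and assumes $|\alpha|\le1$ and a generic spin orientation.
Table \ref{limits} and Eqs.\ \rf{large} and \rf{all} do not depend on it.

The sum rule also sets targets for future searches.
Its limits improve as the square root of the precision
of static WEP tests and of measurements of the speed of gravity.
Further multimessenger events in independent directions
would remove the dependence of Eq.\ \rf{zall} on orbital data.
Conversely, a modulated signal exceeding Eq.\ \rf{cs}
would exclude every theory of the form \rf{lag}
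and would point to a different origin for the Lorentz violation.

\end{document}
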